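# Branchings with Submodular Imbalance Bounds for Asymmetric TSP and Path TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Gallai–Milgram theorem for submodular functions. Let $f$ be an integral submodular function that vanishes on the empty and the full vertex set. Suppose that $f(A)$ is always at least the number of rootless source components of the subgraph induced by $A$. Then some spanning branching enters every set $A$ at most $f(A)$ more times than it leaves it.

Consequently, every solution of a directed subtour relaxation can be rounded subject to arbitrary integral polymatroid capacities on the arcs entering each vertex, with one extra arc per vertex. For arbitrary costs and laminar duals of any depth, the tour integrality ratio is at most $2p$ when each dual set has at most $p$ entry vertices. For $p=1$ this gives $2$. The previous bound was about $11.45$ and also required a unique exit vertex [Hajiaghayi, Yun, 2026]. For node-weighted costs, the relaxation for any prescribed number of $s$–$t$ walks has integrality ratio at most $3$.

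The bounds are existential, and they do not improve the ratio for unrestricted instances.

## 1 Introduction

In the asymmetric traveling salesman problem (ATSP), we seek a cheapest closed walk through all vertices of a digraph with nonnegative arc costs. In the $k$-path version, we seek $k$ walks from $s$ to $t$ that together visit all vertices. The case $k=1$ is asymmetric path TSP. We write $\mathrm{LP}$ and $\mathrm{LP}_k$ for the optima of the subtour relaxations, defined in Section 3.

The central open question is whether the tour relaxation has integrality ratio $2$, the lower bound of Charikar, Goemans, and Karloff [CGK06]. The upper bounds of [STV20, TV22, TV25, Vyg26, HY26] all use Svensson's algorithm [Sve15], and the best of them is about $12.26$. We replace that algorithm by an exchange argument. It reaches the value $2$ when the costs are controlled by constraints at single vertices.

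An *entry vertex* of a set $L$ is a head of a support arc entering $L$. Costs are *node-weighted* if $c(uv)=w(u)+w(v)$ for some $w\ge0$.

**Theorem 1.1 (Integrality guarantees).**

1. Take an optimal primal solution and a laminar dual solution as in Proposition 3.1. Suppose that every set of positive dual weight has at most $p$ entry vertices. For ATSP there is a tour of cost at most $2p\,\mathrm{LP}$. For asymmetric path TSP there is a spanning $s$–$t$ walk of cost at most $(4p-1)\mathrm{LP}_1$.
2. For node-weighted costs and every $k\ge1$, there are $k$ walks from $s$ to $t$ that visit all vertices and cost at most $3\,\mathrm{LP}_k$. The factor is $2$ if some optimal fractional solution has integral indegrees.

Both parts follow from one theorem about branchings. Fix a digraph $G=(V,E)$ and a nonempty set $R\subseteq V$ of roots. An *$R$-branching* is an acyclic arc set with no arc entering a root and exactly one arc entering every other vertex. Its *imbalance* on a set $A$ is
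$$e_T(A)=|T\cap\delta^-(A)|-|T\cap\delta^+(A)|.$$
A *source component* of a digraph is a strongly connected component with no entering arc. Let $\beta(A)$ be the number of source components of $G[A]$ that contain no root.

**Theorem 1.2 (Branchings with bounded imbalance).** Let $f:2^V\to\mathbb Z$ be submodular, with $f(\emptyset)=f(V)=0$ and $f(A)\ge\beta(A)$ for all $A\subseteq V$. Then $G$ has an $R$-branching $T$ such that
$$e_T(A)\le f(A)\qquad\text{for all }A\subseteq V.$$

These results fall short of the general question in two ways. They do not cover dual sets with many entry vertices. In addition, the proof of Theorem 1.2 may use exponentially many exchanges, so no polynomial-time rounding algorithm is claimed.

**Relation to previous work.** Table 1 compares the bounds. The earlier entries come with polynomial-time algorithms, up to an additive $\varepsilon$.

| Instances | Earlier bound | This paper |
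|---|---|---|
| Tours, one entry and one exit per dual set | $\approx11.45$ [HY26] | $2$ |
| Tours, one entry per dual set | $\approx12.26$ [HY26] | $2$ |
| Tours, two entries per dual set | $\approx12.26$ [HY26] | $4$ |
| Paths, one entry per dual set | $\approx12.26$ [HY26] | $3$ |
| $k$ paths, unit costs | $5+2\sqrt2$ [CT26] | $3$ |

*Table 1: Upper bounds on integrality ratios.*

Theorem 1.2 contains the theorem of Gallai and Milgram [GM60]. Its closest undirected relatives are Win's theorem on spanning trees of bounded degree [Win89] and Hasanvand's theorem on closed walks [Has17], which answers a conjecture of Jackson and Wormald [JW90]. For digraphs, Bansal, Khandekar, and Nagarajan [BKN09] round fractional arborescences with additive error $2$ in each outdegree.

The proof moves one unit of slack through the graph, in the spirit of Fürer and Raghavachari [FR94]. Its nested exchanges resemble the cascades in Győri's partition theorem [Győ78]. Thin trees [AGMOS17, OAI26] control unsigned crossings, even against fractional capacities, but lose an unspecified constant. Theorem 1.2 controls only signed crossings and needs integrality, but loses nothing.

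**Organization.** Section 2 outlines the argument, and Section 3 collects the standard tools. Section 4 proves Theorem 1.2, and Section 5 turns it into a rounding theorem. Section 6 proves Theorem 1.1. Appendix A shows that $f$ must be integral.

## 2 Technical overview

### 2.1 Separating connectivity from balance

We construct a solution $T+g$. The branching $T$ connects every vertex to a root, and the integral flow $g$ corrects the degrees. Polymatroid capacities on $g$ bound the imbalance it can correct by a submodular function $f$.

The subtour constraints give $f\ge\beta$. Each rootless source component of $G[A]$ receives a unit of fractional flow, and all of this flow comes from outside $A$.

### 2.2 Moving a unit of slack

Consider a branching whose largest violation $e_T(A)-f(A)$ is as small as possible. The most violated sets have a smallest member $X(T)$. A vertex of $X(T)$ can adopt a new child without increasing the largest violation. This step uses integrality.

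If a set $S$ is violated, more subtrees hang inside $S$ than there are rootless source components. Hence the top vertex of one such subtree can be reached, within $S$, from outside that subtree. Inserting this path into $T$ would reduce the imbalance of $S$.

The path must be inserted one arc at a time, and the tail $q$ of each arc must first be brought into $X(T)$. We do this by induction, forcing $X(T)$ out of $S\setminus\{q\}$. The induction moves only subtrees that lie entirely in $S\setminus\{q\}$. It therefore preserves the part of the path already inserted.

## 3 Preliminaries

Digraphs have no loops or parallel arcs. For $x\in\mathbb R^E$, put
$$\operatorname{div}x(A)=x(\delta^+(A))-x(\delta^-(A)).$$
We identify a vector on $V$ with the modular set function it defines. In particular, $e_T=-\operatorname{div}\chi^T$.

### 3.1 The relaxations and their duals

The tour relaxation minimizes $c^{\mathsf T}x$ over $x\ge0$, subject to $\operatorname{div}x=0$ and $x(\delta^-(S))\ge1$ for all $\emptyset\ne S\subsetneq V$. The $k$-path relaxation instead requires $\operatorname{div}x=k(\mathbf 1_s-\mathbf 1_t)$ and $x(\delta^-(S))\ge1$ for all $\emptyset\ne S\subseteq V\setminus\{s,t\}$. We assume that the relaxation under discussion is feasible.

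**Proposition 3.1 (Laminar duals [STV20, KTV20, TV25]).** Let $x$ be optimal for the tour relaxation or the $1$-path relaxation. There are a laminar family $\mathcal L$, weights $y_L>0$, and potentials $\pi$ such that $x(\delta^-(L))=1$ for all $L\in\mathcal L$ and
$$c(uv)+\pi_u-\pi_v=\sum_{L\in\mathcal L:\ uv\in\delta^+(L)\cup\delta^-(L)}y_L\qquad\text{whenever }x_{uv}>0.$$
Put $M=\sum_L2y_L$. For tours, $\mathrm{LP}=M$. For paths, the dual can be chosen so that all its sets avoid $s$ and $t$, and
$$\mathrm{LP}_1=M-\pi_s+\pi_t,\qquad M\le2\,\mathrm{LP}_1 .$$

The path statement is recalled in this form in [HY26, Section 7.2].

### 3.2 Submodular functions

For a submodular function $f$ with $f(\emptyset)=0$, let
$$B(f)=\{d\in\mathbb R^V:\ d(A)\le f(A)\text{ for all }A,\ \ d(V)=f(V)\}.$$

**Proposition 3.2 (Integral decomposition; see [Fuj05]).** Let $f_1,\dots,f_m$ be integral submodular functions that vanish on $\emptyset$. Every integral point of $B(f_1+\dots+f_m)$ is a sum of integral points of $B(f_1),\dots,B(f_m)$.

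An *integral polymatroid* on a set $F$ is given by a monotone submodular function $\rho:2^F\to\mathbb Z$ with $\rho(\emptyset)=0$. Its polytope is
$$P(\rho)=\{g\ge0:\ g(F')\le\rho(F')\text{ for all }F'\subseteq F\}.$$
Nonnegative integral upper bounds on a chain of subsets ending in $F$ define such a polytope [Fuj05].

### 3.3 Branchings

In an $R$-branching $T$, each vertex has a unique *root path*, which runs from a root to that vertex. We write $T(w)$ for the set of vertices whose root path contains $w$.

## 4 Branchings with bounded imbalance

This section proves Theorem 1.2. Since $\beta(V)\le f(V)=0$, every vertex is reachable from $R$, so $R$-branchings exist.

### 4.1 Subtrees inside a set

Call a vertex $w\notin R$ a *top* of $S$ if $T(w)\subseteq S$ and the parent of $w$ lies outside $S$.

**Lemma 4.1 (A reachable top).** If $e_T(S)>\beta(S)$, then $S$ has a top $w$ and $G[S]$ has a simple path $q_0,q_1,\dots,q_m=w$ such that
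$$q_0\notin T(w),\qquad q_1,\dots,q_m\in T(w).$$

*Proof.* Consider an arc of $T$ that enters $S$ at a vertex $w$ which is not a top. Follow $T$ from $w$ toward a descendant outside $S$, and assign to $w$ the first arc on this path that leaves $S$. We can recover $w$ from this arc by following parents within $S$, so the assignment is injective. Hence $S$ has at least $e_T(S)$ tops. Their subtrees are pairwise disjoint and contain no root.

Suppose that, for every top $w$, all vertices that reach $w$ in $G[S]$ lie in $T(w)$. These vertices include a source component of $G[S]$. Each top then contributes a different rootless source component, so $\beta(S)\ge e_T(S)$, a contradiction.

Thus some top $w$ is reachable in $G[S]$ from outside $T(w)$. A shortest such path has the required form. ∎

### 4.2 Exchanges at the smallest critical set

The function $h_T=e_T-f$ is integral and supermodular. Put
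$$\mu=\min_T\ \max_{A\subseteq V}h_T(A),$$
and suppose for a contradiction that $\mu\ge1$.

Call $T$ *optimal* if $\max_Ah_T(A)=\mu$. For an optimal $T$, call a set $A$ *critical* if $h_T(A)=\mu$. By supermodularity, the critical sets are closed under intersection. Let $X(T)$ be the smallest one. It is nonempty because $h_T(\emptyset)=0$.

A *move* from an optimal $T$ chooses an arc $qw\in E$ with
$$q\in X(T),\qquad w\notin R,\qquad q\notin T(w),$$
and replaces the arc $uw$ of $T$ by $qw$. We allow $u=q$. The result $T'$ is an $R$-branching, and
$$h_{T'}(A)=h_T(A)+[u\in A]-[q\in A].\tag{4.1}$$

**Lemma 4.2 (Critical sets accumulate).** The branching $T'$ is optimal. If $Z$ is critical for $T$, then $Z\cup X(T')$ is critical for $T'$.

*Proof.* A set whose value increases in (4.1) does not contain $q$, so it is not critical for $T$. By integrality, its old value is at most $\mu-1$. Hence $\max h_{T'}\le\mu$, and equality holds by the definition of $\mu$.

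Write $X'=X(T')$, and note that $q\in Z$. If $u\in Z$, then $Z$ remains critical and therefore contains $X'$.

Now let $u\notin Z$, so that $h_{T'}(Z)=\mu-1$. We claim that $X'\not\subseteq Z$. Otherwise $u\notin X'$, and (4.1) gives $h_T(X')=\mu+[q\in X']$. Optimality of $T$ then makes $X'$ a critical set for $T$ that misses $q$, which is impossible.

Thus $Z\cap X'$ is a proper subset of $X'$, and $h_{T'}(Z\cap X')\le\mu-1$. Supermodularity gives
$$h_{T'}(Z\cup X')\ge h_{T'}(Z)+h_{T'}(X')-h_{T'}(Z\cap X')\ge\mu.\qquad∎$$

### 4.3 Leaving a prescribed set

A move along $qw$ is an *$S$-move* if $q\in S$ and $T(w)\subseteq S$. Two properties are immediate:

- An $S$-move does not change the root path of any vertex outside $S$.
- If $S'\subseteq S$, every $S'$-move is an $S$-move.

**Lemma 4.3 (Escape).** For every $S\subseteq V$ and every optimal $T_0$, some sequence of $S$-moves leads from $T_0$ to a branching $T$ with $X(T)\not\subseteq S$.

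*Proof.* We use induction on $|S|$. For $S=\emptyset$, the empty sequence works. Suppose that the assertion holds for all smaller sets but fails for $S$ and $T_0$. Let $\mathcal T$ be the set of branchings reachable from $T_0$ by $S$-moves. Then $X(T)\subseteq S$ for every $T\in\mathcal T$.

*Step 1: Bringing a given vertex into $X(T)$.* Let $T\in\mathcal T$ and $q\in S$. By induction, a sequence of $(S\setminus\{q\})$-moves leads to some $T'$ with $X(T')\not\subseteq S\setminus\{q\}$. Since $T'\in\mathcal T$, we have $q\in X(T')$. The root path of $q$ has not changed.

*Step 2: Making $S$ critical.* Starting from $T_0$, apply Step 1 to each vertex of $S$ in turn, and let $T_1$ be the result. The union of the sets $X(T)$ over the whole sequence of moves is $S$. By Lemma 4.2, this union is critical for $T_1$.

The same lemma shows that $S$ stays critical under all further $S$-moves. So $e_T(S)$ is constant from now on, with value
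$$e_T(S)=f(S)+\mu>\beta(S).\tag{4.2}$$
By (4.1), no further $S$-move can replace a parent outside $S$.

*Step 3: Inserting a path.* Apply Lemma 4.1 to $T_1$ and $S$, obtaining a top $w$ and a path $q_0,\dots,q_m=w$.

In $T_1$, the root paths of vertices outside $S$ avoid $T_1(w)$, and these root paths never change. Hence every later branching $T$ satisfies
$$T(q_j)\subseteq S\qquad(1\le j\le m).\tag{4.3}$$
Moreover, none of $q_1,\dots,q_m$ is a root.

We now process $i=0,\dots,m-1$. At the start of round $i$, the root path of $q_i$ avoids $q_{i+1},\dots,q_m$. This holds for $i=0$ because $q_0\notin T_1(w)$.

In round $i$, use Step 1 to bring $q_i$ into $X(T)$ while keeping its root path. Then $q_i\notin T(q_{i+1})$, and by (4.3) the arc $q_iq_{i+1}$ defines an $S$-move. Perform this move. The new root path of $q_{i+1}$ is the root path of $q_i$ followed by $q_{i+1}$, so the condition holds for the next round.

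After the last round, the parent of $w$ is $q_{m-1}\in S$. In $T_1$ its parent was outside $S$. Some $S$-move has therefore replaced a parent outside $S$, contrary to Step 2. ∎

*Proof of Theorem 1.2.* Lemma 4.3 cannot hold for $S=V$. Hence the assumption $\mu\ge1$ is false, and some branching has $e_T\le f$. ∎

### 4.4 Two combinatorial consequences

To recover the Gallai–Milgram theorem, let $D$ be a digraph with independence number $\alpha$. Add a root $r$ with an arc to every vertex. Put $f(A)=\alpha$ if $A$ is nonempty and $r\notin A$, and $f(A)=0$ otherwise. This function is submodular and dominates $\beta$.

Applying the conclusion of Theorem 1.2 to the set of leaves shows that $T$ has at most $\alpha$ leaves. The forest $T-r$ then splits into at most $\alpha$ directed paths.

The second consequence is a directed toughness condition. Let $N^+(A)$ be the set of out-neighbors of $A$ outside $A$.

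**Corollary 4.4.** Let $R=\{r\}$ and $b:V\to\mathbb Z_{\ge0}$. Suppose that $\beta(A)\le b(N^+(A))$ for every $A\subseteq V$. Then $G$ has a spanning closed walk that enters each vertex $v$ at most $b(v)+1$ times.

*Proof.* Apply Lemma 5.1 below with $\tau=0$ and $\rho_v(F)=b(v)$ for every nonempty $F\subseteq\delta^-(v)$. The resulting multigraph is balanced, connected, and spanning, so it has an Euler tour. ∎

## 5 Rounding with polymatroid capacities

For each vertex $v$, let $\rho_v$ be an integral polymatroid on $\delta^-(v)$. Call $g\in\mathbb R^E$ *admissible* if its restriction to $\delta^-(v)$ lies in $P(\rho_v)$ for every $v$. Define
$$f_v(A)=\rho_v\bigl(\delta^-(v)\cap\delta^+(A)\bigr).$$
Thus $f_v(A)=0$ whenever $v\in A$.

**Lemma 5.1 (Completing a branching).** Let $\tau\in\mathbb Z^V$ satisfy $\tau(V)=0$ and
$$\sum_{v\in V}f_v(A)-\tau(A)\ge\beta(A)\qquad\text{for all }A\subseteq V.$$
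Then there are an $R$-branching $T$ and an integral admissible $g$ with $\operatorname{div}(\chi^T+g)=\tau$.

*Proof.* We first check that each $f_v$ is submodular. If neither $A$ nor $A'$ contains $v$, the inequality follows from the submodularity of $\rho_v$. If both contain $v$, all four terms vanish. If $v\in A\setminus A'$, the inequality reads $f_v(A')\ge f_v(A\cap A')$, which follows from monotonicity.

Theorem 1.2 therefore applies to $f=\sum_vf_v-\tau$. It gives a branching $T$ for which $e_T+\tau$ is an integral point of $B(\sum_vf_v)$. By Proposition 3.2,
$$e_T+\tau=\sum_vd_v\qquad\text{with integral }d_v\in B(f_v).$$

Fix $v$ and a vertex $u\ne v$. Since $d_v(V)=0$ and $d_v(V\setminus\{u\})\le f_v(V\setminus\{u\})=0$, we have $d_v(u)\ge0$. If $uv\notin E$, then also $d_v(u)\le f_v(\{u\})=0$.

Put $g_{uv}=d_v(u)$ for every arc $uv$. The inequalities of $B(f_v)$ for sets avoiding $v$ say that $g$ is admissible. The restriction of $g$ to $\delta^-(v)$ has divergence $d_v$. Hence $\operatorname{div}g=e_T+\tau$, as required. ∎

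**Theorem 5.2 (Rounding).** Let $x\ge0$ be admissible with integral divergence. Suppose that $x(\delta^-(S))\ge1$ for every nonempty $S\subseteq V\setminus R$. Then there are an $R$-branching $T$ and an integral admissible $g$, both on the support of $x$, such that
$$\operatorname{div}(\chi^T+g)=\operatorname{div}x.$$

*Proof.* Restrict $G$ and the polymatroids to the support of $x$, and put $\tau=\operatorname{div}x$. Since $x$ is admissible,
$$\sum_vf_v(A)-\tau(A)\ge x(\delta^+(A))-\operatorname{div}x(A)=x(\delta^-(A)).$$
Every arc entering a source component of $G[A]$ also enters $A$. These components are disjoint, and each rootless one receives at least one unit of flow. Hence $x(\delta^-(A))\ge\beta(A)$, and Lemma 5.1 applies. ∎

## 6 Tour and path guarantees

We apply Theorem 5.2 to an optimal fractional solution $x$, and write $z=\chi^T+g$.

For tours, let $R$ be any single vertex. Then $z$ is balanced, connected, and spanning, so it is a tour.

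For $k$ paths, let $R=\{s,t\}$. Every vertex is joined to $s$ or $t$ in $T$. Since $z$ is an $s$–$t$ flow of positive value, it also joins $s$ to $t$. Add $k$ auxiliary arcs from $t$ to $s$, take an Euler tour, and delete the auxiliary arcs. This splits $z$ into exactly $k$ walks from $s$ to $t$ that visit all vertices.

### 6.1 Dual sets with few entry vertices

*Proof of Theorem 1.1(1).* Restrict $G$ to the support of $x$, and fix a vertex $v$. The members of $\mathcal L$ that contain $v$ form a chain, and so do the arc sets $\delta^-(v)\cap\delta^-(L)$ for these members. Let $\rho_v$ be the polymatroid defined by
$$g\bigl(\delta^-(v)\cap\delta^-(L)\bigr)\le1\quad(v\in L\in\mathcal L),\qquad g(\delta^-(v))\le\lceil x(\delta^-(v))\rceil .$$
Since $x(\delta^-(L))=1$ for every $L\in\mathcal L$, the vector $x$ is admissible.

At each entry vertex of $L$, the flow $g$ enters $L$ at most once, and so does $T$. Hence $z(\delta^-(L))\le2p$. Also $z(\delta^+(L))=z(\delta^-(L))$; for paths this uses $s,t\notin L$.

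For tours the potentials cancel, and Proposition 3.1 gives
$$c^{\mathsf T}z=\sum_{L}2y_L\,z(\delta^-(L))\le2pM=2p\,\mathrm{LP}.$$
For paths it gives
$$c^{\mathsf T}z\le2pM-\pi_s+\pi_t=\mathrm{LP}_1+(2p-1)M\le(4p-1)\mathrm{LP}_1.\qquad∎$$

Reversing all arcs gives the same bounds when every dual set has at most $p$ exit vertices.

### 6.2 Node weights and several paths

*Proof of Theorem 1.1(2).* Use the single constraint $g(\delta^-(v))\le\lceil x(\delta^-(v))\rceil$ at each vertex. Write $\deg_x(v)=x(\delta^-(v))+x(\delta^+(v))$, so that $c^{\mathsf T}x=\sum_vw(v)\deg_x(v)$. Since $z$ and $x$ have the same divergence,
$$\deg_z(v)-\deg_x(v)=2\bigl(z(\delta^-(v))-x(\delta^-(v))\bigr).$$

For $v\notin\{s,t\}$, this difference is at most $4$, and $\deg_x(v)\ge2$. For $v\in\{s,t\}$, no arc of $T$ enters $v$, so the difference is at most $2$, and $\deg_x(v)\ge k\ge1$. In both cases $\deg_z(v)\le3\deg_x(v)$.

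If the indegrees of $x$ are integral, the two differences are at most $2$ and $0$, respectively. Then $\deg_z(v)\le2\deg_x(v)$. Summing with the weights $w(v)$ proves both bounds. ∎

## A Integrality cannot be dropped

For unrestricted costs, one would like to apply Theorem 1.2 to the fractional cut function $f(A)=x(\delta^-(A))$. The theorem fails for such functions, even when $x$ is half-integral.

Take vertices $r,u_1,u_2,v_1,v_2$ with $R=\{r\}$. Give the arcs $ru_1$ and $ru_2$ the value $1$. Give the arcs $u_1v_1$, $u_2v_2$, $v_1v_2$, and $v_2v_1$ the value $1/2$. Every nonempty set avoiding $r$ receives at least one unit. Hence $f(A)=x(\delta^-(A))$ is submodular, vanishes on $\emptyset$ and $V$, and dominates $\beta$.

There are exactly three $R$-branchings, and each violates $f$:

- The branching containing $u_1v_1$ and $u_2v_2$ has imbalance $2$ on $\{v_1,v_2\}$, where $f=1$.
- The branching containing $u_1v_1$ and $v_1v_2$ has imbalance $2$ on $\{u_2,v_1,v_2\}$, where $f=3/2$.
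- The branching containing $u_2v_2$ and $v_2v_1$ has imbalance $2$ on $\{u_1,v_1,v_2\}$, where $f=3/2$.

A fractional version of Theorem 1.2 therefore needs additional slack or additional hypotheses.
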